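# Matching with More than One Budget by Local Search

Claude

*Autonomous unpublished manuscript*

## Abstract

Grandoni and Zenklusen gave a deterministic polynomial-time approximation scheme for maximum weight matching under two strict budget constraints, and later work extended it to any constant number of budgets. These schemes solve a linear program over the matching polytope and round its solution, using either topology or concentration bounds.

We give a short elementary proof, for any constant number of budgets. After the usual guess of the heaviest edges, the algorithm runs a local search on one function: a power of the weight, multiplied by the unused parts of the budgets. No linear program is solved, nothing is rounded, and no budget is ever exceeded. The only structural fact we use is that the union of two matchings consists of paths and cycles. Together with a known result on unbudgeted local search, the same proof gives a deterministic scheme for matroid intersection.

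## 1 Introduction

A matching often has to respect several limited resources at once. Let $G=(V,E)$ be an undirected graph with $m\ge 1$ edges. We are given weights $w:E\to\mathbb{Q}_+$, a constant number $k\ge1$ of length functions $\ell_i:E\to\mathbb{Q}_+$, and budgets $L_i\in\mathbb{Q}_+$. Zero values are allowed. For a function $f$ on $E$ and a set $S\subseteq E$, we write $f(S)=\sum_{e\in S}f(e)$. The $k$-BUDGETED MATCHING problem is

$$\text{maximize } w(M)\quad\text{subject to}\quad M\text{ is a matching of }G,\quad \ell_i(M)\le L_i,\ \ 1\le i\le k.$$

A matching that respects the budgets is *feasible*, and $OPT$ is a feasible matching of maximum weight. The problem contains KNAPSACK, so it is NP-hard. A *polynomial-time approximation scheme* (PTAS) is a deterministic algorithm that, for each fixed $\varepsilon>0$, finds in polynomial time a feasible solution of weight at least $(1-\varepsilon)w(OPT)$.

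Grandoni and Zenklusen [7, Theorem 6] proved that 2-BUDGETED MATCHING has a PTAS. We take this to be the main theorem of their paper, and our goal is a simpler proof of it.

### 1.1 Our Results

The argument is the same for every number of budgets, so we prove the known extension [3, 6] to all constant $k$ (see Section 2).

**Theorem 1.** *For every constant $k$, and in particular for $k=2$, $k$-BUDGETED MATCHING has a PTAS in general graphs.*

The idea is to maximize locally the product
$$(\text{weight})^q\cdot\prod_{i=1}^k(\text{unused part of budget } i),$$
where $q$ is a large constant. Passing from the current matching to $OPT$ can consume at most the whole unused part of each budget. To first order, this lowers the logarithm of the product by at most $k$. A relative weight gain of $\delta$ raises it, to first order, by $q\delta$. So at a local optimum we expect $\delta$ to be at most about $k/q$.

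The obstacle is that an edge may be long compared with the unused budgets, which could make first-order estimates meaningless. Local optimality itself removes this obstacle. A long edge cannot be in the current matching, since deleting it would be an improvement. For a move that inserts a very long edge, the inequality we need is trivially true.

The proof of Theorem 1 is self-contained. In Section 3 we apply it to $k$-BUDGETED MATROID INTERSECTION INDEPENDENT SET, where matchings are replaced by the common independent sets of two matroids given by independence oracles. This extension uses one published result about the unbudgeted problem.

**Theorem 2.** *For every constant $k$, $k$-BUDGETED MATROID INTERSECTION INDEPENDENT SET has a PTAS.*

Forests and independent sets of one matroid are special cases. Hence Theorems 1 and 2 also give deterministic schemes for all the problems in Corollaries 3 and 5 of [7]. We neither use nor reprove the hardness result, the feasibilization theorem or the theorem on matroid faces in [7].

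The simpler proof has a cost in running time. Our exponent of $m$ is $O(k/\varepsilon^3)$, whereas the algorithm of [7] for $k=2$ has exponent $O(1/\varepsilon)$.

### 1.2 Related Work

For one budget, Berger, Bonifaci, Grandoni and Schäfer [2] obtained a PTAS by patching together two optimal solutions of a Lagrangian relaxation. Doron-Arad, Kulik and Shachnai [4] later made the exponent of the running time independent of $\varepsilon$.

We know of three earlier proofs for two or more budgets in general graphs.

- Grandoni and Zenklusen [7] optimize over the matching polytope with two budget constraints, decompose the optimum into three matchings, and patch twice. A suitable patch exists by Jordan's curve theorem, and its weight is controlled by Lagrangian duality.
- Grandoni, Ravi, Singh and Zenklusen [6] extend this approach to constant $k$. They use a theorem of Stromquist and Woodall [12], which rests on the ham sandwich theorem.
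- Chekuri, Vondrák and Zenklusen [3] round points of the matching and matroid intersection polytopes at random, and prove concentration bounds for the outcome. They obtain a deterministic scheme for matching and a randomized one for matroid intersection. We are not aware of an earlier deterministic scheme for the latter problem with $k\ge2$.

All three need polynomial-time optimization over the matching polytope with side constraints, followed by a rounding argument. Our proof needs neither step, and does not even call an algorithm for maximum weight matching.

Its ingredients have precedents. The logarithm of our product is a classical interior-point barrier, of the kind used by Renegar [11], and the estimate $k/q$ is the usual optimality gap for such barriers. The closest discrete work is by Badanidiyuru, Karbasi, Kazemi and Vondrák [1]. They use local search with a barrier for submodular maximization under matroid and knapsack constraints. They also attach a linearized value to each element and discard elements of negative value. Their barrier adds the budgets into one, and their guarantee is a constant factor.

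Fain, Munagala and Shah [5] use short exchanges to maximize locally a smoothed product of utilities over matchings, in order to find fair outcomes. That short exchanges suffice to approximate an unbudgeted matching (Lemma 3) is well known; see, e.g., Pettie and Sanders [10]. Guessing the heaviest edges is standard [2, 7], as is accepting only moves that improve by a fixed factor. Our contribution is the analysis in Section 2.2, which shows that these ingredients give a PTAS under strict budgets.

## 2 A PTAS for $k$-BUDGETED MATCHING

Fix $\varepsilon\in(0,1]$ and set
$$p=\lceil 3/\varepsilon\rceil,\qquad \alpha=1-\frac1p,\qquad r=4p.$$
Two matchings $M$ and $M'$ are *neighbors* if $|M\triangle M'|\le r$. A matching $M$ is *locally optimal* for $z:E\to\mathbb{R}$ if $z(M')\le z(M)$ for all its neighbors $M'$. Neither notion refers to the budgets.

Section 2.1 recalls why locally optimal matchings are nearly optimal. Section 2.2 describes the search, and shows that its output is locally optimal for a suitable $z$. Section 2.3 adds the guessing step.

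### 2.1 A Property of Locally Optimal Matchings

**Lemma 3.** *If $M$ is locally optimal for $z:E\to\mathbb{R}$, then $z(M)\ge\alpha z(N)$ for every matching $N$.*

*Proof.* Along each path or cycle of $M\cup N$, number the edges of $N$ consecutively. One of the $p$ residue classes modulo $p$ has total $z$-value at most $z(N)/p$. Removing this class from $N$ leaves a matching $N'$ with $z(N')\ge\alpha z(N)$.

Let $C$ be a component of $M\triangle N'$. The numbers of its $N'$-edges form at most two consecutive runs (two can occur on a cycle), each of length at most $p-1$. Since $C$ alternates between $M$ and $N'$, it has fewer than $4p$ edges. So the matching $M\triangle C$ is a neighbor of $M$, and
$$z(N')-z(M)=\sum_C\big(z(M\triangle C)-z(M)\big)\le0.\qquad\square$$

### 2.2 The Search Procedure

Let
$$q=(k+1)p,\qquad h=4pqr,\qquad \eta=\frac1{4pm}.$$
In this subsection we consider an instance with at most $m$ edges, together with a number $W>0$, such that
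$$L_i>0\ \text{ for all } i,\qquad\quad w(e)\le W/h\ \text{ for all } e. \tag{1}$$
Later, $W$ will be the weight of the guessed edges.

Write $s_i(M)=L_i-\ell_i(M)$, and call a matching $M$ *interior* if $s_i(M)>0$ for all $i$. Define
$$\Phi(M)=\big(W+w(M)\big)^q\prod_{i=1}^k s_i(M).$$

> **Search procedure.** Start with $M=\emptyset$. While $M$ has an interior neighbor $M'$ with $\Phi(M')>(1+\eta)\Phi(M)$, replace $M$ by $M'$.

By (1), the empty matching is interior, and every interior matching $M$ has $\Phi(M)\le(m+1)^q\,\Phi(\emptyset)$. So the procedure stops after $O(pqm\log(m+1))$ iterations.

From now on $M$ is its output. We measure the weight and the lengths of an edge relative to $M$:
$$u(e)=\frac{q\,w(e)}{W+w(M)},\qquad\quad c(e)=\sum_{i=1}^k\frac{\ell_i(e)}{s_i(M)}.$$
By (1), $u(e)\le q/h=1/(4pr)$.

For a neighbor $M'$ of $M$, let $A=M'\setminus M$ and $R=M\setminus M'$ be the added and removed edges. Define its *gain* $g$ and its *loss* $b$ by
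$$g=u(A)+c(R),\qquad\quad b=u(R)+c(A).$$

**Lemma 4.** *Every neighbor $M'$ of $M$, feasible or not, satisfies $\dfrac{g}{1+g}\le b+\eta$.*

*Proof.* This is trivial if $b\ge1$, so let $b<1$. We have
$$\frac{\Phi(M')}{\Phi(M)}=\Big(1+\frac{u(A)}q-\frac{u(R)}q\Big)^{q}\ \prod_{i=1}^k\Big(1+\frac{\ell_i(R)}{s_i(M)}-\frac{\ell_i(A)}{s_i(M)}\Big).$$
This is a product of $q+k$ factors $1+g_j-b_j$, with $g_j,b_j\ge0$, $\sum_j g_j=g$ and $\sum_j b_j=b<1$. Every factor is positive, so $M'$ is interior. Since the procedure has stopped,
$$1+\eta\ \ge\ \prod_j(1+g_j-b_j)\ \ge\ \prod_j(1+g_j)\prod_j(1-b_j)\ \ge\ (1+g)(1-b).$$
Thus $g\le(1+g)b+\eta$, and we divide by $1+g$. $\square$

The next lemma replaces the nonlinear function $\Phi$ by a linear one.

**Lemma 5.** *The matching $M$ is locally optimal for*
$$z(e)=\begin{cases}u(e)-\alpha c(e)+\eta&\text{if } e\in M,\\[2pt] \alpha u(e)-c(e)-\eta&\text{if } e\notin M.\end{cases}$$

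*Proof.* For $e\in M$, Lemma 4 applied to $M\setminus\{e\}$ gives
$$\frac{c(e)}{1+c(e)}\le u(e)+\eta\le\frac12.$$
Hence $c(e)\le1$, and therefore $c(e)\le2(u(e)+\eta)$.

Now let $M'\ne M$ be any neighbor. Since $R\subseteq M$, its gain is small:
$$g\le\sum_{e\in A\cup R}2\big(u(e)+\eta\big)\le\frac{2r}{4pr}+2m\eta=\frac1p.$$
So Lemma 4 gives $\alpha g\le g/(1+g)\le b+\eta$, and
$$z(M')-z(M)=z(A)-z(R)=\alpha g-b-\eta\,|A\cup R|\le0.\qquad\square$$

**Lemma 6.** *Every feasible matching $N$ satisfies $W+w(M)\ge\alpha^3\big(W+w(N)\big)$.*

*Proof.* Every edge has $z(e)\ge\alpha u(e)-c(e)-\eta$. By Lemmas 3 and 5,
$$u(M)-\alpha c(M)+m\eta\ \ge\ z(M)\ \ge\ \alpha z(N)\ \ge\ \alpha^2u(N)-\alpha c(N)-m\eta.$$
Since $N$ is feasible,
$$c(N)-c(M)=\sum_{i=1}^k\frac{\ell_i(N)-\ell_i(M)}{L_i-\ell_i(M)}\le k.$$
As $2m\eta\le1$, these two inequalities give $\alpha^2u(N)\le u(M)+k+1$. Multiply by $(W+w(M))/q$, recall that $(k+1)/q=1/p$, and add $\alpha^2W\le W$. The result is
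$$\alpha^2\big(W+w(N)\big)\le\Big(1+\frac1p\Big)\big(W+w(M)\big).$$
The claim follows because $\alpha(1+1/p)\le1$. $\square$

### 2.3 The Algorithm

The algorithm enumerates all feasible matchings $H$ with at most $h$ edges, and records each as a candidate. Whenever $W:=w(H)$ is positive, it also does the following.

1. Delete all edges that share an endpoint with an edge of $H$ (including $H$ itself), and all edges of weight greater than $W/h$.
2. Decrease each $L_i$ by $\ell_i(H)$. If $L_i$ becomes zero, delete all edges with $\ell_i(e)>0$ and reset $L_i$ to $1$. The $i$th constraint is then vacuous.
3. Run the search procedure on this reduced instance, which satisfies (1). Record $H\cup M$ as a candidate, where $M$ is the output.

It returns the heaviest candidate.

*Proof of Theorem 1.* Every candidate is a feasible matching of the original instance by construction.

There are at most $(m+1)^h$ choices of $H$. Each search has $O(pqm\log(m+1))$ iterations, and each iteration examines at most $(m+1)^r$ neighbors. A value of $\Phi$ is a product of $q+k$ rationals of polynomial size, so it can be computed exactly in polynomial time. Since $h=16(k+1)p^3$, the running time is $(m+1)^{O(k/\varepsilon^3)}$ times a polynomial in the input size.

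If $|OPT|\le h$ or $w(OPT)=0$, then one of the enumerated matchings is optimal. Otherwise, consider the iteration in which $H$ consists of the $h$ heaviest edges of $OPT$. Then $W>0$, and every edge of $N=OPT\setminus H$ has weight at most $W/h$. So $N$ survives Steps 1 and 2 and is feasible in the reduced instance. By Lemma 6,
$$w(H\cup M)\ \ge\ \alpha^3\,w(OPT)\ \ge\ \Big(1-\frac3p\Big)w(OPT)\ \ge\ (1-\varepsilon)\,w(OPT).\qquad\square$$

## 3 A PTAS for $k$-BUDGETED MATROID INTERSECTION INDEPENDENT SET

Only Lemma 3 needs a substitute. We use the local search bound of Lee, Sviridenko and Vondrák [9], specialized to two matroids and a linear objective.

**Lemma 7 ([9]).** *Let $y:E\to\mathbb{R}_+$, and let $M$ be a common independent set of two matroids on $E$. Suppose that $y(M')\le y(M)$ for every common independent set $M'$ with $|M\triangle M'|\le6p$. Then $(1+1/p)\,y(M)\ge y(N)$ for every common independent set $N$.*

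*Proof of Theorem 2.* In Section 2, read "common independent set" for "matching", and take $r=6p$. As before, $h=4pqr$.

We first check that Lemma 3 still holds. Let $M$ be locally optimal for $z$, and put $y=\max\{z,0\}$. Deleting a single element leads to a neighbor, so $z\ge0$ on $M$. Given a neighbor $M'$, drop its elements of negative $z$-value to obtain $M''$. These elements lie outside $M$, so $M''$ is again a neighbor of $M$. Hence
$$y(M')=z(M'')\le z(M)=y(M).$$
Lemma 7 now gives $z(M)=y(M)\ge\alpha y(N)\ge\alpha z(N)$ for every common independent set $N$.

Apart from Lemma 3, Section 2.2 uses only that the solutions are closed under taking subsets and can be recognized in polynomial time. So it applies unchanged. In Step 1 of Section 2.3, we contract $H$ in both matroids instead of deleting the edges that meet $H$. The rest of the proof of Theorem 1 is the same. $\square$

## 4 Conclusions

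The proof separates the budgets from the combinatorial structure. The structure enters through Lemma 3, which concerns the unbudgeted problem, and the product $\Phi$ deals with all the budgets at once.

For $k\ge2$ the problem contains two-dimensional knapsack, so the exponent of the running time must depend on $\varepsilon$ unless $W[1]=FPT$ [8]. We leave open whether an equally short analysis can reach an exponent linear in $1/\varepsilon$, as the patching algorithms do.
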